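\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Independence and stationary measures]{Independence and stationary measures in minimal systems under arbitrary group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{IT-tuple, tame system, structure theorem, stationary measure, Ghys--Margulis alternative}

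\begin{abstract}
We study how independence controls a minimal action of an arbitrary countable group, assuming neither an invariant measure nor a Bronstein-type condition. In the first part, we show that every minimal system has a strongly proximal extension which factors onto an isometric extension of a boundary, with almost every fiber an IT-set. This extends Glasner's structure theorem from tame systems to systems without essential $K$-IT-tuples, and adds regularity to it.

In the second part, we prove that a minimal system without essential $K$-IT-tuples has at most $K-1$ ergodic stationary measures for every generating random walk. In particular, every minimal tame system has a unique stationary measure, and we identify its limit measures.

Finally, tame actions of a group satisfying a law always preserve a measure, whereas some finitely generated torsion groups have null actions that do not. Thus the Ghys--Margulis alternative fails for tame systems.
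\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $G$ be a countably infinite group with identity $e$. A topological dynamical system (tds) $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space $(X,d)$. All measures are Borel probability measures, and $\M(X)$ is the space of measures on $X$.

Following Kerr and Li \cite{KL}, a set $J\subset G$ is an \emph{independence set} for subsets $(U_1,\dots,U_K)$ of $X$ if $\bigcap_{g\in I}g^{-1}U_{a(g)}\ne\emptyset$ for all finite $I\subset J$ and all $a:I\to\{1,\dots,K\}$. A tuple $(x_1,\dots,x_K)$ is a \emph{$K$-IT-tuple} if every tuple of neighborhoods of its entries has an infinite independence set. It is \emph{essential} if its entries are distinct. An \emph{IT-set} is a nonempty set all of whose tuples are IT-tuples. A tds is \emph{tame} if it has no essential IT-pair. It is \emph{null} if any two distinct points have neighborhoods whose independence sets have bounded size. These definitions agree with the original ones by \cite{KL}, and null systems are tame.

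Let $\pi_{eq}:X\to X_{eq}$ be the maximal equicontinuous factor map of a minimal tds. For abelian $G$, tameness forces $\pi_{eq}$ to be almost one to one \cite{H,KL,G07}. Glasner \cite{G18} treated arbitrary groups. He proved that a minimal tame system becomes, after a strongly proximal extension, an almost one to one extension of an isometric extension of a strongly proximal system. If there is an invariant measure, the strongly proximal parts disappear. In that case Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO} showed that $\pi_{eq}$ is regular, that is, one to one over a set of full Haar measure.

Huang, Lian, Shao and Ye \cite{HLSY} proposed that the absence of essential $K$-IT-tuples should bound both the fibers of $\pi_{eq}$ and the number of ergodic measures; see also \cite{LWX}. Our starting point is the theorem of Liu, Xu and Zhang \cite{LXZ} that almost every fiber of $\pi_{eq}$ is an IT-set, provided that the system is incontractible (minimal points are dense in every $X^n$), or has an invariant measure and satisfies the local Bronstein condition. Such a system has at most $K-1$ ergodic measures if it has no essential $K$-IT-tuple. Liu \cite{Liu} recently obtained this bound, with multiplicities, for all minimal actions of amenable groups.

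Apart from Glasner's theorem, these results do not reach the actions that are typical of nonamenable groups, such as proximal actions on the circle or on projective spaces. There $X_{eq}$ is a point, there is no invariant measure, and the conclusion of \cite{LXZ} is false, as observed in that paper. This leaves three questions.

\begin{ques}\label{q1}
What is the structure of a minimal tds without essential $K$-IT-tuples, for an arbitrary group?
\end{ques}
\begin{ques}\label{q2}
Stationary measures always exist. Does independence control them?
\end{ques}
\begin{ques}\label{q3}
If a tame tds $(X,G)$ has no invariant measure, must $G$ contain a nonabelian free subgroup?
\end{ques}

Actions on the circle, and more generally on regular curves, are tame \cite{GM}. For them Question \ref{q3} has a positive answer, by Margulis's solution of a conjecture of Ghys \cite{Mar} and by Shi, Wang and Yu \cite{SWY}; see also \cite{MM}. We answer all three questions.

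\subsection{Main results}
A tds $(Y,G)$ is \emph{strongly proximal} if the orbit closure of every measure on $Y$ contains a point mass. It is a \emph{boundary} if it is also minimal. A factor map $\sigma:Z\to Y$ of minimal systems is \emph{isometric} if there is a continuous invariant function on $\{(z,z'):\sigma z=\sigma z'\}$ that is a metric on each fiber. Each fiber $\sigma^{-1}(y)$ is then a homogeneous space of a compact group and has a Haar measure $\kappa_y$ (see Subsection \ref{s-iso}).

\begin{thm}\label{A}
Let $(X,G)$ be any minimal tds. There are a boundary $(Y,G)$, a minimal subsystem $X^*\subset X\times Y$, and factor maps
\[
X\longleftarrow X^*\xrightarrow{\ \iota\ }Z\xrightarrow{\ \sigma\ }Y,
\]
where the left arrow and $\sigma\circ\iota$ are the coordinate projections, such that:
\begin{enumerate}[(i)]
\item $\sigma$ is isometric;
\item there is a dense $G_\delta$ set $Z_0\subset Z$, with $\kappa_y(Z_0)=1$ for \emph{every} $y\in Y$, such that $\iota^{-1}(z)$ projects bijectively onto an IT-set of $X$ for each $z\in Z_0$.
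\end{enumerate}
\end{thm}

The fibers of $X^*\to X$ lie in copies of $Y$, so this extension is strongly proximal. Such an extension cannot be avoided, even for tame systems \cite{G18}. A map is \emph{almost $k$ to one} if its fibers have exactly $k$ points over a residual set. The next statement answers Question \ref{q1}.

\begin{cor}\label{A'}
If $(X,G)$ is minimal and has no essential $K$-IT-tuple, then $\iota$ is almost $k$ to one for some $k\le K-1$. Moreover, for every $y\in Y$ we have $|\iota^{-1}(z)|\le K-1$ for $\kappa_y$-a.e.\ $z$.
\end{cor}

For $K=2$, the first assertion is Glasner's tower, and the second extends the regularity theorem of \cite{FGJO} to all minimal tame systems. Remark \ref{r-special} explains how Theorem \ref{A} contains the theorem of \cite{LXZ}.

\medskip
Our second topic is random walks. A measure $m$ on $G$ is \emph{generating} if its support generates $G$ as a semigroup. No symmetry or moment condition is imposed. A measure $\nu\in\M(X)$ is \emph{$m$-stationary} if $\sum_gm(g)\,g\nu=\nu$, and the extreme stationary measures are called \emph{ergodic}. Put
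\[
m_n=\frac1n\sum_{i=1}^nm^{*i}.
\]
The following is the random walk version of a notion from \cite{LXZ}.

\begin{defn}
A tuple $(x_k)_{k=1}^K$ is \emph{weakly $m$-mean-sensitive} if, given open neighborhoods $U_k$ of $x_k$, there is $\delta>0$ such that every nonempty open $U\subset X$ satisfies
\[
\limsup_{n\to\infty}m_n\{g:gU\cap U_k\neq\emptyset\text{ for all }k\}>\delta .
\]
\end{defn}

\begin{thm}\label{B}
Let $(X,G)$ be any minimal tds and let $m$ be generating.
\begin{enumerate}[(i)]
\item Every weakly $m$-mean-sensitive tuple is an IT-tuple.
\item If $(X,G)$ has no essential $K$-IT-tuple, then it has at most $K-1$ ergodic $m$-stationary measures.
\end{enumerate}
\end{thm}

This answers Question \ref{q2}. The bound is attained already by invariant measures of $\mathbb Z$-systems \cite{GLM}.

For tame systems we can say more. Let $\omega_n=g_1\cdots g_n$, where the $g_i$ are independent with law $m$. If $\nu$ is stationary, then $\omega_n\nu$ converges almost surely to a \emph{limit measure} $\nu_\omega$ \cite{Fu}.

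\begin{thm}\label{C}
Let $(X,G)$ be minimal and tame, and let $m$ be generating.
\begin{enumerate}[(i)]
\item There is a unique $m$-stationary measure $\nu$, and $m_n*\delta_x\to\nu$ for every $x\in X$.
\item $\displaystyle\lim_{r\to0}\limsup_{n\to\infty}\sup_{x\in X}\int\diam(gB_r(x))\,dm_n(g)=0$.
\item If $(X,G)$ is proximal, then $\nu_\omega$ is almost surely a point mass.
\item In the diagram constructed for Theorem \ref{A}, each $\kappa_y$ has a unique lift to $X^*$. Almost surely, $\nu_\omega$ is the projection to $X$ of one of these lifts.
\end{enumerate}
\end{thm}

Thus the limit measures are copies of Haar measures, taken from a compact family that does not depend on $m$. Theorem \ref{C} applies to every minimal set of the following tame actions, for which uniqueness theorems were found by separate geometric arguments.
\begin{enumerate}[(a)]
\item Linear actions on projective spaces. Compare \cite{Fu,GR,BQ}. No irreducibility or semisimplicity is needed here.
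\item Actions on the circle. Compare \cite{DKN}. Our theorem also covers all regular curves.
\item Convergence actions. Compare \cite{GGPY}.
\end{enumerate}

\medskip
Our last result shows that the answer to Question \ref{q3} is negative, although each single relation fails for a random pair of elements.

\begin{thm}\label{D}
\begin{enumerate}[(i)]
\item Suppose that $G$ has a tame tds with no invariant measure. For every generating $m$ and every nontrivial reduced word $w$ in two letters,
\[
\lim_{n\to\infty}(m_n\times m_n)\{(g_1,g_2):w(g_1,g_2)=e\}=0 .
\]
In particular, every tame tds of a group satisfying a law has an invariant measure.
\item Every finitely generated group with positive first $\ell^2$-Betti number has a null boundary with no invariant measure. In particular, some finitely generated torsion groups have one.
\end{enumerate}
\end{thm}

The proofs build on several earlier ideas. The construction of $X^*$ is Glasner's \cite{G75,G18}. Comparing the sections of a closed invariant set by means of a measure is due to McMahon \cite{Mc}. Section \ref{s-sat} proves a relative form of the interior saturation property of \cite{LXZ}, and Lemma \ref{l-crit} is an abstract form of inductions used in \cite{FGJO,LXZ}. Compactifying a group of homeomorphisms by closed relations is a known device; see \cite{Us}. Theorem \ref{D}(i) is a random ping-pong argument; compare \cite{MM}. The space used for Theorem \ref{D}(ii) is modeled on the Kuramochi compactification of potential theory.

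\medskip
\noindent{\bf Structure of this paper:} Section \ref{s-pre} contains background and a criterion for independence. Section \ref{s-sat} establishes the saturation property, from which Theorem \ref{A} is derived in Section \ref{s-IT}. Theorems \ref{B} and \ref{C} are proved in Section \ref{s-stat}, and Theorem \ref{D} in Section \ref{s-tits}.

\section{Preliminaries}\label{s-pre}
We write $B_r(x)$ and $B_r(A)$ for the open $r$-neighborhoods of a point and of a set.

\subsection{Hyperspaces and measures}
Let $2^X$ be the compact space of nonempty closed subsets of $X$ with the Hausdorff metric. An upper or lower semicontinuous map from a compact metric space to $2^X$ has a dense $G_\delta$ set of continuity points. For a continuous surjection $\phi$ of compact metric spaces, $y\mapsto\phi^{-1}(y)$ is upper semicontinuous, and it is continuous exactly when $\phi$ is open \cite{Ku}.

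\begin{lem}\label{l-usc}
Let $T,W$ be compact metric spaces, let $N\subset T\times W$ be closed, and put $N_t=\{w:(t,w)\in N\}$.
\begin{enumerate}
\item The function $(\mu,t)\mapsto\mu(N_t)$ is upper semicontinuous on $\M(W)\times T$. In particular, so is $(\mu,F)\mapsto\mu(F)$ on $\M(W)\times2^W$.
\item If $\mu(N_t)$ does not depend on $t$, then $\mu(N_{t'}\triangle N_t)\to0$ as $t'\to t$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $\mu$ and $t$, the set $N_t$ has closed neighborhoods $C$ with $\mu(C\setminus N_t)$ arbitrarily small, and $N_{t'}\subset C$ for $t'$ near $t$. With the portmanteau theorem this gives (1). It also gives $\mu(N_{t'}\setminus N_t)\to0$, which implies (2).
\end{proof}

\subsection{Topological dynamical systems}
The semigroup $\beta G$ acts on every tds by $px=\lim g_ix$, where $g_i\to p$ is a net in $G$. Its action on $2^X$ is written $p\circ F$; it preserves inclusions and finite unions. Every point of a minimal tds is fixed by some minimal idempotent $u\in\beta G$. For such a $u$ and any point $x$ of any tds, the orbit closure of $ux$ is minimal \cite{Au}. On a minimal tds, an invariant upper semicontinuous function is constant.

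\begin{thm}[{\cite[Chapter III]{G76}}]\label{t-aff}
If $G$ acts by affine homeomorphisms on a nonempty compact metrizable convex subset $Q$ of a locally convex space, then $Q$ has a subsystem that is a boundary.
\end{thm}

A boundary with an invariant measure is a single point.

By Rosenthal's $\ell^1$ theorem, a tds is tame if and only if every sequence in $G$ has a subsequence converging pointwise on $X$ (see \cite{G06,KL}). By dominated convergence, if $X$ is tame then so are $\M(X)$ and its subsystems.

Let $\phi:X\to Y$ be a factor map of minimal systems. Put
\[
X_y=\phi^{-1}(y),\qquad X_Y^n=\bigcup_{y\in Y}(X_y)^n .
\]
A \emph{relatively invariant measure} (RIM) for $\phi$ is a continuous equivariant map $Y\to\M(X)$, $y\mapsto\lambda_y$, with $\lambda_y(X_y)=1$. For any RIM, $\supp\lambda_y=X_y$ on a residual set of $y$ \cite[Section 1]{G18}.

\subsection{Isometric extensions}\label{s-iso}
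With $\phi$ as above, consider the continuous invariant functions $D:X_Y^2\to[0,1]$ that are pseudometrics on the fibers. Choose a uniformly dense sequence $D_i$ of them and put $\rho=\sum_{i\ge1}2^{-i}D_i$. Identifying points at $\rho$-distance zero gives a factorization
\[
X\xrightarrow{\ \iota\ }Z\xrightarrow{\ \sigma\ }Y
\]
of $\phi$ in which $\sigma$ is isometric, with fiber metric $\rho$. We call it the \emph{maximal isometric factorization}. Every $D$ as above vanishes on pairs with the same $\iota$-image.

If $g_i\to p$ in $\beta G$ and $z_i\to z$ within a fiber $Z_y$, then $\rho(g_iz_i,g_iz)=\rho(z_i,z)\to0$. Hence
\begin{equation}\label{e-unif}
g_iz_i\to pz .
\end{equation}
In other words, $g_i\to p$ uniformly on $Z_y$. Also, $p$ maps $Z_y$ isometrically into $Z_{py}$. Therefore
\[
H_y=\{p|_{Z_y}:p\in\beta G,\ py=y\}
\]
is a closed subsemigroup of the compact isometry group of $Z_y$, and so it is a compact group. It is transitive on $Z_y$ because $Z$ is minimal. Let $\kappa_y$ be the unique $H_y$-invariant measure on $Z_y$.

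If $\lambda$ is a RIM for $\phi$ and $g_i\to p$ with $py=y$, then uniform convergence gives $\iota_*\lambda_y=\lim g_i\iota_*\lambda_y=(p|_{Z_y})_*\iota_*\lambda_y$. Thus
\begin{equation}\label{e-haar}
\iota_*\lambda_y=\kappa_y\quad\text{for all }y\in Y.
\end{equation}

\subsection{Independence}
The set of $K$-IT-tuples is closed and invariant. Call a tuple $(C_1,\dots,C_K)$ of closed sets, $K\ge2$, \emph{dependent} if the $C_k$ have pairwise disjoint open neighborhoods with no infinite independence set.

\begin{lem}\label{l-count}
For a minimal tds there is a countable family $\mathcal D$ of dependent tuples such that a nonempty set fails to be an IT-set if and only if it meets every member of some tuple in $\mathcal D$.
\end{lem}
\begin{proof}
Constant tuples are IT-tuples, since each point returns infinitely often to each of its neighborhoods. Repeating entries preserves IT-tuples. So a nonempty set that is not an IT-set contains an essential tuple, of length at least two, that is not an IT-tuple. We may therefore take for $\mathcal D$ all dependent tuples formed by closures of members of a countable base.
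\end{proof}

The next criterion will be used for both Theorem \ref{A} and Theorem \ref{B}.

\begin{lem}\label{l-crit}
Let $(X,G)$ be a tds, let $F\subset X$ be nonempty, and let $U_1,\dots,U_K$ be pairwise disjoint open sets, $K\ge2$. Let $(N_x)_{x\in F}$ be sets of positive measure in a probability space $(\Omega,\eta)$. Assume that:
\begin{enumerate}
\item $\eta(N_{x'}\triangle N_x)\to0$ as $x'\to x$ in $F$;
\item if $x_1,\dots,x_M\in F$ satisfy $\bigcap_jN_{x_j}\ne\emptyset$, and $W_j$ is an open neighborhood of $x_j$ in $X$, then some $g\in G$ satisfies $g(W_j\cap F)\cap U_k\ne\emptyset$ for all $j,k$.
\end{enumerate}
Then $(U_1,\dots,U_K)$ has an infinite independence set.
\end{lem}
\begin{proof}
We construct $g_1,\dots,g_n\in G$ and points $x_a\in F$, $a\in\{1,\dots,K\}^n$, such that
\[
g_ix_a\in U_{a_i}\quad(1\le i\le n),\qquad \eta\Big(\bigcap_aN_{x_a}\Big)>0 .
\]
For $n=0$ take any point of $F$. Given stage $n$, use (1) to choose open sets $W_a\ni x_a$ so small that $g_iW_a\subset U_{a_i}$ for $i\le n$, and that $\eta(\bigcap_{a,k}N_{x_{ak}})>0$ for every choice of points $x_{a1},\dots,x_{aK}\in W_a\cap F$. By (2), there are $g_{n+1}$ and such a choice with $g_{n+1}x_{ak}\in U_k$. This is stage $n+1$.

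The set $\{g_1,g_2,\dots\}$ is an independence set. The $g_i$ are distinct because the $U_k$ are disjoint.
\end{proof}

\subsection{Stationary measures}
Let $m$ be generating. Every cluster point of $m_n*\delta_x$ is stationary, and distinct ergodic stationary measures are mutually singular (see \cite{BQbook}). On an infinite minimal tds a stationary measure has no atoms, since its atoms of largest mass would form a finite invariant set.

\begin{lem}\label{l-max}
Let $\psi$ be a bounded upper semicontinuous function on a tds, with $\psi(x)=\sum_gm(g)\psi(gx)$ for all $x$. Then the set where $\psi$ is maximal is nonempty, closed and invariant.
\end{lem}
\begin{proof}
It is nonempty and closed by semicontinuity. The identity shows that every element of $\supp m$ maps it into itself, and these elements generate $G$ as a semigroup.
\end{proof}

\section{Relative saturation property}\label{s-sat}
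The aim of this section is to show that, inside one well chosen fiber, translates of an open set approximately contain whole fibers of $\iota$.

\subsection{Notation and statement}
Let $\phi:X\to Y$ be an open factor map of minimal systems with a RIM $\lambda$, and let $\phi=\sigma\circ\iota$ be its maximal isometric factorization. Let $Z_c$ be the set of continuity points of $z\mapsto\iota^{-1}(z)$, and put $X_c=\iota^{-1}(Z_c)$. This is a nonempty invariant $G_\delta$ set, so it is dense. If $V$ is a neighborhood of a point $x\in X_c$, then $\iota(V)$ is a neighborhood of $\iota x$.

\begin{prop}\label{p-sat}
There are $y_0\in Y$ and $u\in\beta G$ such that $X_c\cap X_{y_0}$ is dense in $X_{y_0}$, and
\[
\iota^{-1}(\iota x)\subset u\circ\overline{W\cap X_{y_0}}
\]
whenever $W\subset X$ is open and $x\in W\cap X_c\cap X_{y_0}$.
\end{prop}

\subsection{Proof of Proposition \ref{p-sat}}
We need two lemmas.

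\begin{lem}\label{l-rp}
Let $W\subset X$ be nonempty and open, let $n\ge2$, and let $N$ be the closure of $X_Y^n\cap\bigcup_{g\in G}(gW)^n$. Then $(\iota^{-1}(z))^n\subset N$ for every $z\in Z_c$.
\end{lem}
\begin{proof}
For $a\in X$ put $N_a=\{v\in X^{n-1}:(a,v)\in N\}$, and write $\lambda_y^{n-1}$ for the product measure. The function $a\mapsto\lambda_{\phi a}^{n-1}(N_a)$ is invariant and, by Lemma \ref{l-usc}, upper semicontinuous. So it equals a constant $c$. For $a,a'\in X_y$ put $D(a,a')=\lambda_y^{n-1}(N_a\triangle N_{a'})$. Then
\[
D(a,a')=2\lambda_y^{n-1}(N_a\cup N_{a'})-2c=2c-2\lambda_y^{n-1}(N_a\cap N_{a'}).
\]
By Lemma \ref{l-usc}, the first expression is upper semicontinuous on $X_Y^2$ and the second is lower semicontinuous. So $D$ is a continuous invariant pseudometric on the fibers, and
\begin{equation}\label{e-mc}
\iota a=\iota a'\quad\Longrightarrow\quad D(a,a')=0 .
\end{equation}

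Let $N^\circ$ be the interior of $N$ in $X_Y^n$. It contains the diagonal, because the sets $gW$ cover $X$. It is also invariant under permutations of coordinates. Changing one coordinate at a time, we see that it suffices to prove the following:
\[
(x,v)\in N^\circ,\quad x\in X_c,\quad \iota x'=\iota x\quad\Longrightarrow\quad(x',v)\in N^\circ .
\]
Choose open sets $V_1\ni x$ and $V\ni v$ with $(V_1\times V)\cap X_Y^n\subset N$. Then $V_1'=\iota^{-1}(\inte\iota(V_1))$ is an open neighborhood of $x'$. We show that $(V_1'\times V)\cap X_Y^n\subset N$.

Let $(a',v')$ be a point of this set lying over some $y$ with $\supp\lambda_y=X_y$. Pick $a\in V_1$ with $\iota a=\iota a'$. Then $N_a\supset V\cap(X_y)^{n-1}$. By \eqref{e-mc}, the closed set $N_{a'}$ contains almost every point of this relatively open set, and hence all of it. Thus $(a',v')\in N$. Since $\phi$ is open, so is the map $X_Y^n\to Y$. The points $(a',v')$ just considered are therefore dense in $(V_1'\times V)\cap X_Y^n$, and the inclusion follows.
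\end{proof}

\begin{lem}\label{l-gen}
Fix $z_*\in Z_c$. For $y$ in a residual subset of $Y$:
\begin{enumerate}[(a)]
\item $\supp\lambda_y=X_y$;
\item $X_c\cap X_y$ is dense in $X_y$;
\item for every open set $W$ meeting $X_y$ and every $\epsilon>0$, there is $g\in G$ with $\iota^{-1}(z_*)\subset B_\epsilon(g(W\cap X_y))$.
\end{enumerate}
\end{lem}
\begin{proof}
Property (a) was recalled in Section \ref{s-pre}. Let $W$ range over a countable base of $X$.

Write $X_c=\bigcap_lO_l$ with $O_l$ open and dense. The set $\phi(W\cap O_l)$ is open and dense in $\phi(W)$. If $y$ avoids the countably many nowhere dense sets $\phi(W)\setminus\phi(W\cap O_l)$, then each $O_l\cap X_y$ is dense in $X_y$. Baire's theorem gives (b).

For rational $\epsilon>0$, choose points $x_1,\dots,x_n\in\iota^{-1}(z_*)$, $n\ge2$, forming an $\epsilon/2$-dense subset of it. The set
\[
\bigcup_{g\in G}\bigcap_{i=1}^n\phi\big(W\cap g^{-1}B_{\epsilon/2}(x_i)\big)
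\]
is open. It meets every nonempty open $V\subset\phi(W)$, by Lemma \ref{l-rp} applied to $W\cap\phi^{-1}(V)$. Its points satisfy (c) for this $W$ and $\epsilon$. Discarding countably many further nowhere dense sets gives (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-sat}]
Take $y_0$ as in Lemma \ref{l-gen} and a minimal idempotent $u$ with $uy_0=y_0$. For an open set $W$ meeting $X_{y_0}$, write $F_W=\overline{W\cap X_{y_0}}$.

We first show that $F_W\subset u\circ F_W$. For closed $E\subset X_{y_0}$ we have $\lambda_{gy_0}(gE)=\lambda_{y_0}(E)$ for all $g$, so Lemma \ref{l-usc} gives $\lambda_{y_0}(u\circ E)\ge\lambda_{y_0}(E)$. Take $E=F_W\cup(u\circ F_W)$. Then $u\circ E=u\circ F_W$, because $u^2=u$. Hence $F_W\setminus(u\circ F_W)$ is $\lambda_{y_0}$-null. By (a), the relatively open set $(W\cap X_{y_0})\setminus(u\circ F_W)$ is empty, as required.

Next, let $\mathcal X$ be the closure of $\{\iota^{-1}(z):z\in Z\}$ in $2^X$. The closed sets that contain a member of $\mathcal X$ form a closed invariant subset of $2^X$. By (c) and the inclusion just proved, this subset meets the orbit closure of $u\circ F_W$. That orbit closure is minimal, so
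\begin{equation}\label{e-contains}
u\circ F_W\text{ contains a member of }\mathcal X .
\end{equation}
Moreover, $u|_{Z_{y_0}}$ is an idempotent of the group $H_{y_0}$, so it is the identity. By \eqref{e-unif},
\begin{equation}\label{e-over}
\iota(u\circ F_W)\subset\iota(F_W).
\end{equation}

Now let $x\in W\cap X_c\cap X_{y_0}$ and put $W_n=W\cap B_{1/n}(x)$. By \eqref{e-contains} there are $E_n\in\mathcal X$ with $E_n\subset u\circ F_{W_n}\subset u\circ F_W$. A cluster point $E\in\mathcal X$ of this sequence lies in $u\circ F_W$, and $\iota(E)=\{\iota x\}$ by \eqref{e-over}. So $E$ is a limit of fibers $\iota^{-1}(z_n)$ with $z_n\to\iota x$. Since $\iota x\in Z_c$, we get $E=\iota^{-1}(\iota x)$.
\end{proof}

\section{IT-sets}\label{s-IT}
\subsection{The relative theorem and its consequences}
We derive Theorem \ref{A} from the following statement, which is proved in the next subsection.

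\begin{thm}\label{t-rel}
Let $\phi:X\to Y$ be an open factor map of minimal systems with a RIM, and let $X\xrightarrow{\iota}Z\xrightarrow{\sigma}Y$ be its maximal isometric factorization. Then
\[
Z_0=\{z\in Z:\iota^{-1}(z)\text{ is an IT-set}\}
\]
is a dense $G_\delta$ set, and $\kappa_y(Z_0)=1$ for every $y\in Y$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{t-aff}, there is a boundary $Y_0\subset\M(X)$. The map $\theta\mapsto\supp\theta$ is equivariant and lower semicontinuous on $Y_0$. Let $Y_c$ be its set of continuity points, and put
\[
Y=\overline{\{(\theta,\supp\theta):\theta\in Y_c\}}\subset Y_0\times2^X .
\]
The projection $Y\to Y_0$ has singleton fibers over $Y_c$, and these are dense in $Y$. Every subsystem of $Y$ maps onto $Y_0$, so $Y$ is minimal. The image in $Y_0$ of any measure on $Y$ can be contracted to a point of $Y_c$. Hence $Y$ is a boundary.

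Write $y=(\theta_y,F_y)$ for $y\in Y$. Lemma \ref{l-usc} gives $\theta_y(F_y)=1$. Put
\[
X^*=\{(x,y):x\in F_y\},\qquad\lambda_y=\theta_y\times\delta_y .
\]
The set $X^*$ is closed and invariant. Its projection $\phi$ to $Y$ is open, since $y\mapsto F_y$ is continuous.

We check that $X^*$ is minimal. Let $M\subset X\times Y$ be nonempty, closed and invariant. It projects onto $X$. Fix $y$, lift $\theta_y$ to a measure $\theta'$ on $M$, and let $\beta$ be the $Y$-marginal of $\theta'$. Choose $g_n$ such that $g_n(\beta+\delta_y)/2$ converges to a point mass $\delta_{y'}$. The marginals of $g_n\theta'$ converge to $\theta_{y'}$ and $\delta_{y'}$, so $g_n\theta'\to\lambda_{y'}$. Thus the closed invariant set $\{y:\lambda_y(M)=1\}$ is nonempty, and it equals $Y$. Consequently $M\supset F_y\times\{y\}$ for the dense set of $y$ with $F_y=\supp\theta_y$. By continuity, $M\supset X^*$.

So $\phi$ is an open factor map of minimal systems with the RIM $\lambda$, and Theorem \ref{t-rel} applies. The projection $X^*\to X$ is injective on the fibers of $\phi$ and carries IT-tuples to IT-tuples. This proves the theorem.
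\end{proof}

\begin{proof}[Proof of Corollary \ref{A'}]
The fibers over $Z_0$ have at most $K-1$ points, which gives the second assertion. Let $k$ be the least cardinality of a fiber of $\iota$. The set $\{z:|\iota^{-1}(z)|\le k\}$ is a nonempty invariant $G_\delta$ set, so it is residual.
\end{proof}

\begin{rem}\label{r-special}
If $X$ is incontractible, it is disjoint from every minimal proximal system \cite[Chapter X]{G76}, so $X^*=X\times Y$. A continuous invariant fiber pseudometric $D$ then gives the continuous invariant pseudometric $\max_yD((x,y),(x',y))$ on $X$. Hence $\iota=\pi_{eq}\times\mathrm{id}$. If $X$ has an invariant measure, we may take $Y$ to be a point, and $\iota=\pi_{eq}$. These two degenerate cases contain the theorem of \cite{LXZ}. In the second, Corollary \ref{A'} includes the statement conjectured for amenable groups in \cite[Conjecture 1]{HLSY}.
\end{rem}

\subsection{Proof of Theorem \ref{t-rel}}
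By Lemma \ref{l-count}, $Z\setminus Z_0$ is the union of the countably many compact sets $\bigcap_k\iota(C_k)$ with $(C_k)\in\mathcal D$. So $Z_0$ is a $G_\delta$ set. It is invariant, so it is dense once it is nonempty. It therefore suffices to prove the next claim.

\begin{cl}
Let $C_k\subset U_k$ for $1\le k\le K$, where $K\ge2$, the $C_k$ are closed, and the $U_k$ are open and pairwise disjoint. If $A=\bigcap_k\iota(C_k)$ satisfies $\kappa_y(A)>0$ for some $y$, then $(U_1,\dots,U_K)$ has an infinite independence set.
\end{cl}
\begin{proof}
Take $y_0$ and $u$ from Proposition \ref{p-sat}, and put $F=X_c\cap X_{y_0}$. Fix $p_0\in\beta G$ with $p_0y_0=y$. Let $\eta$ be the Haar measure of $H_y$, and define
\[
N_x=\{h\in H_y:hp_0(\iota x)\in A\}\qquad(x\in X_{y_0}).
\]
These are the sections of a closed subset of $X_{y_0}\times H_y$, and each has measure $\kappa_y(A)>0$. By Lemma \ref{l-usc}(2), condition (1) of Lemma \ref{l-crit} holds. We verify condition (2).

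Let $x_1,\dots,x_M\in F$ satisfy $\bigcap_jN_{x_j}\ne\emptyset$, let $W_j\ni x_j$ be open, and put $z_j=\iota x_j$. There is $p\in\beta G$ with $py_0=y$ and $pz_j\in A$ for all $j$. Choose $a_{jk}\in C_k$ with $\iota a_{jk}=pz_j$, and a net $g_i\to p$. Since $\phi$ is open, $g_iX_{y_0}\to X_y$ in $2^X$. So there are $b_{jk}^i\in X_{y_0}$ with $g_ib_{jk}^i\to a_{jk}$. Then
\[
\rho(\iota b^i_{jk},z_j)=\rho\big(\iota(g_ib^i_{jk}),g_iz_j\big)\longrightarrow\rho(pz_j,pz_j)=0 .
\]
As $x_j\in X_c$, the set $\iota(W_j)$ is a neighborhood of $z_j$. Hence for a suitable $g=g_i$, each of the open sets
\[
g^{-1}U_k\cap\iota^{-1}(\inte\iota(W_j))
\]
meets $X_{y_0}$. Each therefore contains a point $b_{jk}\in F$.

Some point of $W_j$ has the same $\iota$-image as $b_{jk}$. It lies in $F$, because $F$ is a union of fibers of $\iota$. Proposition \ref{p-sat} now gives
\[
b_{jk}\in u\circ\overline{W_j\cap X_{y_0}}=u\circ\overline{W_j\cap F}.
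\]
Thus $u\circ\overline{W_j\cap F}$ meets the open set $g^{-1}U_k$ for all $j,k$. Approximating $u$ by an element $g'\in G$, we obtain $gg'(W_j\cap F)\cap U_k\ne\emptyset$ for all $j,k$. This is condition (2), and Lemma \ref{l-crit} completes the proof.
\end{proof}

\section{Stationary measures and mean sensitivity}\label{s-stat}
Throughout this section, $(X,G)$ is minimal and $m$ is generating.

\subsection{Random closed relations}
Let $\R$ be the closure in $2^{X\times X}$ of the graphs $\{(x,gx):x\in X\}$, $g\in G$. For $R\in\R$ and $A\subset X$ put
\[
R(A)=\{x':(x,x')\in R\text{ for some }x\in A\}.
\]
The set $R(x)=R(\{x\})$ is nonempty and closed. The formulas $(gR)(x)=g(R(x))$ and $(Rg)(x)=R(gx)$ define homeomorphisms of $\R$ that extend left and right multiplication by $g$.

A \emph{limit law} is a cluster point $\eta\in\M(\R)$ of the images of the measures $m_n$. Since $m*m_n=m_n*m$ differs from $m_n$ by at most $2/n$ in norm, every bounded Borel function $\Phi$ on $\R$ satisfies
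\begin{equation}\label{e-bi}
\int\Phi\,d\eta=\sum_gm(g)\int\Phi(gR)\,d\eta(R)=\sum_gm(g)\int\Phi(Rg)\,d\eta(R).
\end{equation}

\begin{thm}\label{t-rand}
Let $\eta$ be a limit law and let $x\in X$.
\begin{enumerate}
\item For $\eta$-a.e.\ $R$, the set $R(x)$ is an IT-set.
\item Every stationary measure $\nu$ and every closed $C\subset X$ satisfy
\[
\nu(C)\le\eta\{R:R(x)\cap C\ne\emptyset\}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Given closed sets $C_1,\dots,C_K$, $K\ge1$, put
\[
N_x=\{R\in\R:R(x)\cap C_k\ne\emptyset\text{ for all }k\}\qquad(x\in X).
\]
These are the sections of a closed subset of $X\times\R$, so $\psi(x)=\eta(N_x)$ is upper semicontinuous. We have $R\in N_{gx}$ if and only if $Rg\in N_x$. Hence \eqref{e-bi} gives $\psi(x)=\sum_gm(g)\psi(gx)$. By Lemma \ref{l-max} and minimality, $\psi$ is constant.

(1) By Lemma \ref{l-count}, it suffices to show that $\psi=0$ when $(C_k)$ is dependent. Let $U_k\supset C_k$ witness dependence, and suppose $\psi>0$. We apply Lemma \ref{l-crit} with $F=X$. Its first condition follows from Lemma \ref{l-usc}(2). For the second, let $R\in\bigcap_jN_{x_j}$ and let $W_j\ni x_j$ be open. Then $R$ meets each of the finitely many open sets $W_j\times U_k$, and so does the graph of some $g\in G$. Thus $(U_k)$ has an infinite independence set, a contradiction.

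(2) Take $K=1$ and $C_1=C$. By Lemma \ref{l-usc}, the function $\Phi(R)=\nu\{x':R\in N_{x'}\}$ is upper semicontinuous. At the graph of $g$ it equals $\nu(g^{-1}C)$. Stationarity gives $\int\Phi\,dm_n=\nu(C)$ for all $n$. By the portmanteau and Fubini theorems,
\[
\nu(C)\le\int\Phi\,d\eta=\int\psi\,d\nu=\psi(x).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Fix $x\in X$.

(i) Let $(x_k)$ be weakly $m$-mean-sensitive, let $U_k\ni x_k$ be open, and take $\delta$ from the definition. Choose $n_j\to\infty$ with
\[
m_{n_j}\{g:gB_{1/j}(x)\cap U_k\ne\emptyset\text{ for all }k\}>\delta ,
\]
and let $\eta$ be a limit law along this sequence. For each $r>0$, the closed set
\[
\{R:R(\overline{B_r(x)})\cap\overline{U_k}\ne\emptyset\text{ for all }k\}
\]
has measure at least $\delta$. Letting $r\to0$, we see that $R(x)$ meets every $\overline{U_k}$ with probability at least $\delta$. By Theorem \ref{t-rand}(1), $\prod_k\overline{U_k}$ contains an IT-tuple. The set of IT-tuples is closed, so it contains $(x_k)$.

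(ii) Suppose that $\nu_1,\dots,\nu_K$ are distinct ergodic stationary measures. They are mutually singular, so there are pairwise disjoint compact sets $C_k$ with $\nu_k(C_k)>1-1/K$. Take any limit law. By Theorem \ref{t-rand}(2), $R(x)$ meets all the $C_k$ with positive probability. By Theorem \ref{t-rand}(1), there is an essential $K$-IT-tuple. \qed

\subsection{Proof of Theorem \ref{C}}
(i) Uniqueness is Theorem \ref{B}(ii) with $K=2$. Convergence follows because every cluster point of $m_n*\delta_x$ is stationary.

(ii) Otherwise there are $\epsilon>0$, $n_j\to\infty$, $r_j\to0$ and $x_j\to x$ with
\[
m_{n_j}\{g:\diam(gB_{r_j}(x_j))\ge\epsilon\}\ge\epsilon .
\]
For each $r>0$, a limit law along $(n_j)$ gives measure at least $\epsilon$ to the closed set $\{R:\diam R(\overline{B_r(x)})\ge\epsilon\}$. Hence $\diam R(x)\ge\epsilon$ with positive probability. This contradicts Theorem \ref{t-rand}(1), since the IT-sets of a tame system are singletons.

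(iii) For a limit law $\eta$, put
\[
\psi(x,x')=\int\diam\big(R(x)\cup R(x')\big)\,d\eta(R).
\]
The integrand is upper semicontinuous in $(x,x',R)$, so $\psi$ is upper semicontinuous by Fatou's lemma. By \eqref{e-bi}, Lemma \ref{l-max} applies to $\psi$ on $X\times X$. By proximality, the set where $\psi$ is maximal meets the diagonal. There $\psi$ vanishes, by Theorem \ref{t-rand}(1). So $\psi\equiv0$. That is, for all $x,x'\in X$,
\begin{equation}\label{e-sync}
R(x)\text{ and }R(x')\text{ are the same singleton for $\eta$-a.e.\ }R .
\end{equation}
This holds for every limit law, so $\int d(gx,gx')\,dm_n(g)\to0$. By dominated convergence,
\[
\mathbb E\iint d(x,x')\,d\nu_\omega(x)\,d\nu_\omega(x')=\lim_{n\to\infty}\iiint d(gx,gx')\,dm_n(g)\,d\nu(x)\,d\nu(x')=0 .
\]
Hence $\nu_\omega$ is almost surely a point mass.

(iv) We use the notation of the proof of Theorem \ref{A}. By Corollary \ref{A'}, $\iota$ is one to one over $\kappa_y$-a.e.\ point. So $\kappa_y$ has a unique lift, which is $\theta_y\times\delta_y$ by \eqref{e-haar}.

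The boundary $Y_0\subset\M(X)$ is tame and proximal. Let $\tau$ be its stationary measure. By (iii), $\omega_n\tau$ converges almost surely to the point mass at some $\theta(\omega)\in Y_0$. The barycenter of $\tau$ is stationary, so it is $\nu$. Taking barycenters gives $\nu_\omega=\theta(\omega)\in Y_0=\{\theta_y:y\in Y\}$. \qed

\section{Tame systems without invariant measures}\label{s-tits}
\subsection{Proof of Theorem \ref{D} (i)}
Replace the given system by a boundary in its space of measures. This boundary is tame and is not a point. So we may assume that $X$ is an infinite tame boundary.

Fix $x_0\in X$ and a limit law $\eta$. When $R(x_0)$ is a singleton, write $R(x_0)=\{a(R)\}$. By \eqref{e-sync}, for every $x\in X$,
\begin{equation}\label{e-a}
R(x)=\{a(R)\}\quad\text{for $\eta$-a.e.\ }R .
\end{equation}
Since $a(gR)=ga(R)$, the law of $a(R)$ is the stationary measure $\nu$. It has no atoms, so $a(R)\ne x_0$ almost surely. We also need \eqref{e-a} at a point that depends on $R$.

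\begin{cl}\label{c-self}
For $\eta$-a.e.\ $R$ we have $R(a(R))=\{a(R)\}$.
\end{cl}

We first finish the proof assuming the claim. Exchanging coordinates, $R\mapsto R^{-1}$, carries $\eta$ to a limit law for the generating measure $g\mapsto m(g^{-1})$. So all the statements above also hold for $R^{-1}$.

Let $R_1,R_2$ be independent with law $\eta$, and let $s_1,s_2$ be the letters of $w$. For $s=s_i^{\pm1}$, put $R_s=R_i^{\pm1}$ and $a_s=a(R_s)$. Almost surely,
\begin{equation}\label{e-pp}
R_s(x_0)=\{a_s\}\ne\{x_0\},\qquad R_s(a_t)=\{a_s\}\quad\text{whenever }t\ne s^{-1}.
\end{equation}
The case $t=s$ is Claim \ref{c-self}. In the other cases $a_t$ is independent of $R_s$, and we use \eqref{e-a} and Fubini's theorem.

Fix $(R_1,R_2)$ satisfying \eqref{e-pp}, and suppose that the graphs of $g_{1,n},g_{2,n}\in G$ converge to $R_1,R_2$. In general, if the graphs of $g_n$ converge to $R$, if $x_n\to x$, and if $R(x)=\{a\}$, then $g_nx_n\to a$. Induction on the length of the reduced word $w$ therefore gives
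\[
w(g_{1,n},g_{2,n})\,x_0\longrightarrow a_s\ne x_0,
\]
where $s$ is the leftmost letter of $w$. So $w(g_{1,n},g_{2,n})\ne e$ for large $n$.

Thus the closure in $\R^2$ of the image of $\{(g_1,g_2):w(g_1,g_2)=e\}$ is $(\eta\times\eta)$-null. This holds for every limit law, so the portmanteau theorem gives the asserted limit. Finally, a group satisfying a law satisfies one in two letters, because every free group of finite rank embeds in the free group of rank two. \qed

\begin{proof}[Proof of Claim \ref{c-self}]
Put $D(R,x)=\diam(R(x)\cup R(x_0))$, an upper semicontinuous function. By \eqref{e-a} and Fubini's theorem, $\int D(R,x)\,d\nu(x)=0$ for a.e.\ $R$. For such $R$ and every $r>0$, the closed set $\{x:D(R,x)\ge r\}$ is $\nu$-null. Theorem \ref{C}(i) then gives
\begin{equation}\label{e-rare}
m_n\{g:D(R,ga(R))\ge r\}\longrightarrow0 .
\end{equation}
If $D(R,ga(R))<r$, then $R(ga(R))\cup R(x_0)\subset B_r(a(R))$, and so
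\[
D(gR,a(gR))\le\diam\big(gB_r(a(R))\big).
\]
By \eqref{e-bi}, for every $n$,
\[
\int D(R,a(R))\,d\eta(R)=\iint D(gR,a(gR))\,dm_n(g)\,d\eta(R).
\]
Using \eqref{e-rare} and dominated convergence, we bound this quantity by
\[
\limsup_{n\to\infty}\sup_{x\in X}\int\diam(gB_r(x))\,dm_n(g).
\]
By Theorem \ref{C}(ii), the bound tends to $0$ with $r$.
\end{proof}

\subsection{Proof of Theorem \ref{D} (ii)}
Let $S\not\ni e$ be a finite symmetric generating set of $G$. For real functions on $G$, put
\begin{gather*}
\E(v,v')=\frac12\sum_{x\in G}\sum_{s\in S}(v(xs)-v(x))(v'(xs)-v'(x)),\\
\Delta v(x)=\sum_{s\in S}(v(x)-v(xs))=\E(v,1_{\{x\}}).
\end{gather*}
The space $\mathbf D=\{v:\E(v,v)<\infty\}$ is a Hilbert space modulo constants, and left translations preserve $\E$.

Positivity of the first $\ell^2$-Betti number has two consequences: $G$ is nonamenable \cite{CG}, and there is a nonconstant $v_0\in\mathbf D$ with $\Delta v_0=0$ \cite{BV}. After a translation, $v_0(e)\ne v_0(s_0)$ for some $s_0\in S$. By the Riesz representation theorem, there is $f\in\mathbf D$ with
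\begin{equation}\label{e-dip}
\E(f,v)=v(e)-v(s_0)\quad\text{for all }v\in\mathbf D .
\end{equation}

\begin{lem}\label{l-dip}
Let $g_1,\dots,g_n\in G$ and $T=\{g_i^{-1},\,g_i^{-1}s_0:1\le i\le n\}$. Every function of the form $q(x)=c_0+\sum_{i=1}^nc_if(g_ix)$ satisfies $\sup_G|q|=\max_T|q|$.
\end{lem}
\begin{proof}
The function $v=\max(q-\max_Tq,\,0)$ lies in $\mathbf D$ and vanishes on $T$. By \eqref{e-dip}, $\E(q,v)=\sum_ic_i(v(g_i^{-1})-v(g_i^{-1}s_0))=0$. Comparing the sums term by term gives $\E(v,v)\le\E(q,v)$. So $v$ is constant, and hence zero. The same argument applies to $-q$.
\end{proof}

In particular, $b=\sup_G|f|$ is finite, and it is positive by \eqref{e-dip}. Let $G$ act on $[-b,b]^G$ by $(\gamma\xi)(g)=\xi(g\gamma)$. The points $\xi_x=(f(gx))_{g\in G}$ satisfy $\gamma\xi_x=\xi_{\gamma x}$, so their closed convex hull $Q$ is invariant. By Lemma \ref{l-dip}, every $\xi\in Q$ satisfies
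\begin{equation}\label{e-Q}
\Big|c_0+\sum_{i=1}^nc_i\xi(g_i)\Big|\le\max_{t\in T}\Big|c_0+\sum_{i=1}^nc_if(g_it)\Big| .
\end{equation}

\begin{lem}\label{l-null}
The tds $(Q,G)$ is null.
\end{lem}
\begin{proof}
Two distinct points of $Q$ have neighborhoods of the form $\{\xi(g_0)<\alpha\}$ and $\{\xi(g_0)>\alpha+2\epsilon\}$ with $\epsilon>0$. Let $\{\gamma_1,\dots,\gamma_n\}$ be an independence set of size $n$ for this pair, and put $g_i=g_0\gamma_i$. For every choice of signs $c_i=\pm1$, there are $\xi,\xi'\in Q$ with $\sum_ic_i(\xi(g_i)-\xi'(g_i))>2n\epsilon$. By \eqref{e-Q}, some $t\in T$ satisfies
\[
\Big|\sum_{i=1}^nc_if(g_it)\Big|>n\epsilon .
\]
For a fixed $t$, Hoeffding's inequality bounds the proportion of such sign choices by $2\exp(-n\epsilon^2/(2b^2))$. Since $|T|\le2n$, we get $1\le4n\exp(-n\epsilon^2/(2b^2))$. This bounds $n$.
\end{proof}

\begin{lem}\label{l-nofix}
The tds $(Q,G)$ has no fixed point.
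\end{lem}
\begin{proof}
Let $m$ be uniform on $S$, and let $(\omega_l)$ be the corresponding random walk. Since $G$ is nonamenable, convolution by $m$ has norm less than $1$ on $\ell^2(G)$ \cite{Ke}. Hence $\Delta$ is invertible on $\ell^2(G)$, and $\|m^{*l}\|_2\to0$. In particular, $v(\omega_l)\to0$ in probability for every $v\in\ell^2(G)$.

Let $\varphi\in\ell^2(G)\subset\mathbf D$ solve $\Delta\varphi=1_{\{e\}}-1_{\{s_0\}}$. By \eqref{e-dip}, $h=f-\varphi$ is bounded and $\Delta h=0$. Approximating $\varphi$ in $\ell^2$ by finitely supported functions gives $\E(\varphi,v_0)=0$. So $\E(h,v_0)=v_0(e)-v_0(s_0)\ne0$, and $h$ is not constant. The bounded martingale $h(\omega_l)$ converges almost surely to some $L$. This limit is not almost surely constant, because $h(\omega_l)=\mathbb E(L\mid\omega_1,\dots,\omega_l)$ and the walk visits every element with positive probability.

Both $\varphi$ and $x\mapsto f(xs_0)-f(x)$ lie in $\ell^2(G)$. Hence $|L|\le b$, and
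\begin{equation}\label{e-prob}
f(\omega_{2l})-h(\omega_l)\to0,\qquad f(\omega_{2l}s_0)-h(\omega_l)\to0
\end{equation}
in probability.

Fix $a$ in the support of the law of $L$, and fix $\epsilon>0$ and $n\ge2$. Let $g_1,\dots,g_n$ be independent with law $m^{*l}$. As $l\to\infty$, the probability that $|h(g_i)-a|<\epsilon$ for all $i$ has positive lower limit. Since $m$ is symmetric, $(g_i,g_ig_j^{-1})$ has the law of $(\omega_l,\omega_{2l})$ when $i\ne j$. By \eqref{e-prob}, for large $l$ we can therefore choose $g_1,\dots,g_n$ with
\[
|f(g_it)-a|<2\epsilon\quad\text{whenever }t\in\{g_j^{-1},g_j^{-1}s_0\}\text{ and }j\ne i .
\]
Now \eqref{e-Q} gives
\[
\Big|\frac1n\sum_{i=1}^n\xi(g_i)-a\Big|\le2\epsilon+\frac{2b}n\quad\text{for all }\xi\in Q .
\]
A fixed point is a constant function $\xi\equiv c$. The last inequality would force $c=a$ for every $a$ in the support of the law of $L$. This is impossible, since that support has at least two points.
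\end{proof}

By Theorem \ref{t-aff}, $Q$ contains a boundary. It is null by Lemma \ref{l-null}. It has more than one point by Lemma \ref{l-nofix}, so it has no invariant measure. Finally, Osin \cite{Os} constructed finitely generated torsion groups with positive first $\ell^2$-Betti number. This completes the proof of Theorem \ref{D}. \qed

\end{document}
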